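\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ua}{\underline{a}}
\newcommand{\un}{\underline{n}}
\newcommand{\GL}{\mathrm{GL}}

\title{Mustafin models of projective varieties via hyperplanes in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

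\begin{document}

\begin{abstract}
A finite configuration of lattices determines a degeneration of projective space, and with it a model of every projective subvariety. For a certain family of general configurations, Hahn showed that the special fibre of the model of an $r$-dimensional variety lies in the components of length at most $r$ of the ambient degeneration. His proof uses Groebner bases over unique factorisation domains and assumes a conjecture. We deduce the theorem, without assuming the conjecture, from the fact that $r+1$ general hyperplanes have no common point on a variety of dimension $r$. The method also finds all irreducible components of the special fibre and proves the conjecture over every discretely valued field.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of Hahn's theorem on degenerations of projective varieties inside \textit{Mustafin varieties}. A Mustafin variety is a model of projective space over a discrete valuation ring, built from finitely many lattices. The construction has its origin in the uniformisation theories of Mumford \cite{Mum} and Mustafin \cite{Mus}, and it was studied for arbitrary finite configurations by Cartwright, H\"abich, Sturmfels and Werner \cite{CHSW}. The closure of a projective variety $X$ in a Mustafin variety is called a \textit{Mustafin model} of $X$. Hahn and Werner \cite{HW} used such models to degenerate a plane curve to a union of concurrent lines. This allowed them to exhibit syzygy bundles with strongly semistable reduction, to which the $p$-adic parallel transport of Deninger and Werner \cite{DW} applies.

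Varieties of any dimension $r$ were treated by Hahn \cite{Hahn}. He conjectured a formula for the special fibre of the ambient Mustafin variety \cite[Conjecture 3.2]{Hahn}. Assuming it, he showed that the special fibre of the model of $X$ is covered by those ambient components which have positive-dimensional image in at most $r$ factors \cite[Theorem 4.3]{Hahn}. His proof first establishes specialisation results for Groebner bases over unique factorisation domains. It then uses permutations of the lattices to produce many components from a single offending one, compares their number with a bound from the Chow ring when there are many lattices, and finally projects to the given number of lattices. We know of no other proof in this generality.

Our argument needs none of these steps. The lattices in question are all obtained from one reference lattice $L$, and each of them determines a flag in $\PP(L)_k$, where $k$ is the residue field. We follow a point of $X$ into the special fibre of the Mustafin model and, at the same time, into $\PP(L)_k$. If the first limit differs from $(0:\dots:0:1)$ in some factor, then the second limit lies on the hyperplane of the corresponding flag. But the second limit lies on a fixed variety of dimension $r$, and the flags are general. So this can happen for at most $r$ factors, which is the content of Hahn's theorem. Using the whole flags and solving $r$ linear equations on $X$, we obtain the exact list of irreducible components (Theorem \ref{thm-main}). When $X$ is the whole projective space, this list and a count of monomials give the conjecture (Theorem \ref{thm-conj}).

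The shape of the answer is familiar from degenerations over a field. Brion \cite{Bri} degenerated multiplicity-free subvarieties of flag varieties to unions of Schubert varieties. Conca \cite[Section 5]{Con} identified the ideal in Hahn's conjecture as the multigraded generic initial ideal of the diagonal, and Cartwright and Sturmfels \cite[Section 2]{CS} showed that it is the only Borel-fixed ideal with its Hilbert function. For generic initial ideals of other multigraded prime ideals, see \cite{CCC}. Our proofs do not invoke these results, but they share two ingredients with this literature. The equations in Lemma \ref{lem-limit} are those of the standard degeneration of the diagonal in a product of two projective spaces, called the chain ideal in \cite[Section 3]{CS}. Passing from an inclusion of ideals to an equality by comparing Hilbert functions is also a known device; see \cite[proof of Theorem 2.1]{CS} and \cite[Remark 3.3]{Hahn}.

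After fixing notation in Section \ref{sec-pre}, we describe the configurations and the conjecture in Section \ref{sec-conj}. Section \ref{sec-models} contains the main theorem and all proofs, and ends with the case of curves.

\section{Preliminaries}
\label{sec-pre}
Throughout, $K$ is a discretely valued field, $\OK$ its valuation ring, $\pi$ a uniformiser and $k$ the residue field. We choose an extension of the valuation to an algebraic closure $\Kb$. Its valuation ring is denoted by $\Ob$, and its residue field $\kb$ is an algebraic closure of $k$. For a tuple $m$ of integers, $|m|$ is the sum of its entries.

\subsection{Mustafin varieties}
\label{sec-must}
Let $d\ge2$, $V=K^d$ and $L=\OK^d$. Thus $\PP(L)=\PP^{d-1}_{\OK}$ has generic fibre $\PP(V)$. We write $y=(y_1,\dots,y_d)$ for its coordinates. The coordinates on the $l$-th factor of $\PP(L)^{n+1}$ are $x_{\bullet l}=(x_{1l},\dots,x_{dl})$, for $l=0,\dots,n$.

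\begin{definition}
Let $g_0,\dots,g_n\in\GL(V)$, and let $\Gamma$ be the family of lattice classes $[g_0L],\dots,[g_nL]$. The \textit{Mustafin variety} $\cM(\Gamma)$ is the reduced closure of the image of
\[
f_\Gamma\colon\PP(V)\longrightarrow\PP(L)^{n+1},\qquad y\longmapsto(g_0^{-1}y,\dots,g_n^{-1}y).
\]
\end{definition}

The ideal $I\subset\OK[x]=\OK[(x_{il})]$ of $\cM(\Gamma)$ is multihomogeneous. Its part of multidegree $u\in\Z_{\ge0}^{n+1}$ is the kernel of the substitution
\begin{equation}
\label{equ-subst}
\OK[x]_u\longrightarrow K[y]_{|u|},\qquad x_{\bullet l}\longmapsto g_l^{-1}y.
\end{equation}
In \cite{CHSW,Hahn} the same ideal is written as the intersection of $\OK[x]$ with the ideal of $2\times2$ minors of $(g_0x_{\bullet0}\,|\cdots|\,g_nx_{\bullet n})$ in $K[x]$. We denote the image of $I$ in $k[x]$ by $I(\cM(\Gamma)_k)$.

\begin{definition}[{\cite[Section 2.1]{Hahn}}]
The \textit{length} of an irreducible component of $\cM(\Gamma)_k$ is the number of factors of $\PP(L)_k^{n+1}$ in which its image has positive dimension. The union of the components of length at most $r$ is denoted by $\cM(\Gamma)_{k,\le r}$. A component that maps birationally onto the $l$-th factor is called the \textit{$l$-th primary component}.
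\end{definition}

\subsection{Reduction of projective varieties}
\label{sec-red}
A $\Kb$-point of $\PP(L)$ can be written with coordinates in $\Ob$, at least one of which is a unit. Reducing these coordinates gives a $\kb$-point, its \textit{reduction}. The same applies factor by factor to powers of $\PP(L)$. If a point lies on a closed subscheme defined over $\OK$, then so does its reduction.

By a \textit{projective variety} we mean a non-empty reduced closed subscheme $X\subset\PP(V)$, not necessarily irreducible. We always write $r=\dim X$, and we let $Y\subset\PP(L)_k$ be the special fibre of the closure of $X$ in $\PP(L)$. We use three textbook facts.
\begin{enumerate}
\item[(F1)] We have $\dim Y=r$. Indeed, the closure of $X$ is flat over $\OK$, so $X$ and $Y$ have the same Hilbert polynomial \cite[III.9.7, III.9.9]{Har}.
\item[(F2)] Any $r$ linear forms over $\Kb$ have a common zero in $X(\Kb)$ \cite[I.7.2]{Har}.
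\item[(F3)] Projective morphisms are closed \cite[II.4.9]{Har}.
\end{enumerate}

\section{Hahn's conjecture on Mustafin varieties}
\label{sec-conj}
We now recall the configurations of \cite[Section 3]{Hahn}. Fix $n\ge1$ and integers $0<n_1<\dots<n_{d-1}$. We put $\un=(n_1,\dots,n_{d-1})$ and $(w_1,\dots,w_d)=(0,n_1,\dots,n_{d-1})$. We view an element $\ua\in\OK^{d^2(n+1)}$ as a tuple of $d\times d$ matrices $M_0,\dots,M_n$. When these are invertible, we set
\[
g_l=M_l\cdot\mathrm{diag}(\pi^{w_1},\dots,\pi^{w_d}),
\]
and from now on $\Gamma=\Gamma_{\ua,\un}$ is the family $[g_0L],\dots,[g_nL]$. Let $h_{il}(y)$ be the $i$-th entry of $M_l^{-1}y$. In terms of these linear forms, the map $f_\Gamma$ is given by
\begin{equation}
\label{equ-map}
x_{il}=\pi^{-w_i}h_{il}(y).
\end{equation}

\begin{definition}
A \textit{general subset} of $\OK^{d^2(n+1)}$ consists of all $\ua$ whose reduction lies in a given non-empty open subscheme of $\mathbb{A}_k^{d^2(n+1)}$. A statement holds for \textit{general} $\ua$ if it holds on such a subset.
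\end{definition}

Finite intersections of general subsets are general. If $k$ is infinite, general subsets are non-empty. If $k$ is finite, they become non-empty over a suitable finite unramified extension of $K$.

For $m=(m_0,\dots,m_n)\in\{0,\dots,d-1\}^{n+1}$, let
\[
P_m=\{x\in\PP(L)_k^{n+1}\mid x_{il}=0\text{ whenever }i<d-m_l\}\cong\PP_k^{m_0}\times\dots\times\PP_k^{m_n}.
\]
Note that $P_m\subset P_{m'}$ if $m\le m'$ entrywise. In the notation of \cite{Hahn}, the ideal of $P_m$ is
\[
I_v=\langle x_{il}\mid 0\le l\le n,\ i\le v_l\rangle,\qquad\text{where }v_l=d-1-m_l.
\]
The condition $|m|=d-1$ is equivalent to $|v|=n(d-1)$. The following statement is \cite[Conjecture 3.2]{Hahn}. We prove it in Subsection \ref{sec-proofconj}.

\begin{theorem}
\label{thm-conj}
For general $\ua$, we have
\[
I(\cM(\Gamma)_k)=\bigcap_v I_v,
\]
where $v$ ranges over the elements of $\{0,\dots,d-1\}^{n+1}$ with $|v|=n(d-1)$. The component defined by $I_v$ is primary if and only if some entry of $v$ is zero.
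\end{theorem}

\begin{remark}
For $d=3$ and $\un=(1,2)$, see \cite[Example 2.2]{CHSW} and \cite[Lemma 3.2]{HW}. The case $d=4$, $2n_1<n_2$, $2n_2<n_3$ is treated with computer assistance in \cite[Corollary 3.5]{Hahn}, for Laurent series fields of characteristic zero and for $\mathbb{Q}_p$ with $p$ large.
\end{remark}

\section{Mustafin models of projective varieties}
\label{sec-models}

\begin{definition}
The \textit{Mustafin model} $X(\Gamma)\subset\cM(\Gamma)$ of a projective variety $X\subset\PP(V)$ is the reduced closure of $f_\Gamma(X)$.
\end{definition}

The special fibre $X(\Gamma)_k$ need not be reduced. As in \cite{Hahn}, inclusions involving it refer to the underlying sets, and so does the equality below.

\begin{theorem}
\label{thm-main}
Let $X\subset\PP(V)$ be a projective variety of dimension $r$. For general $\ua$, the following hold.
\begin{enumerate}
\item We have $X(\Gamma)_k=\bigcup_{|m|=r}P_m$.
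\item If $r\ge1$, then $X(\Gamma)_k\subset\cM(\Gamma)_{k,\le r}$.
\end{enumerate}
Such $\ua$ exist over $K$ if $k$ is infinite, and over a finite unramified extension of $K$ if $k$ is finite.
\end{theorem}

\begin{remark}
Part (2) is \cite[Theorem 4.3]{Hahn}, where it is further assumed that the conjecture holds, that $k$ is perfect and that $X$ is geometrically irreducible. The condition $r\ge1$ is tacit there and cannot be dropped, because $\cM(\Gamma)_{k,\le0}$ is empty. For $r=0$, part (1) says that the special fibre is the point $(0:\dots:0:1)^{n+1}$.
\end{remark}

The proof rests on two lemmata. The first says which $\ua$ we use, and the second relates $X(\Gamma)_k$ to $Y$.

\subsection{Two lemmata}
If $M_l\in\GL_d(\OK)$, then the forms $h_{il}$ have coefficients in $\OK$. We denote their reductions by $\overline h_{il}$.

\begin{definition}
We say that $\ua$ is \textit{in general position for $X$} if all $M_l$ lie in $\GL_d(\OK)$ and at each point of $Y(\kb)$ at most $r$ of the $d(n+1)$ forms $\overline h_{il}$ vanish.
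\end{definition}

\begin{lemma}
\label{lem-general}
The elements $\ua$ in general position for $X$ form a general subset.
\end{lemma}

\begin{proof}
This is the usual dimension count; note that $Y$ does not depend on $\ua$. Let $G=\GL_{d,k}^{n+1}$, an open subscheme of $\mathbb{A}_k^{d^2(n+1)}$. Since inversion is an automorphism of the variety $G$, we may use the coefficients of the forms $\overline h_{il}$ as coordinates on $G$. For a set $S$ of $r+1$ pairs $(i,l)$, let $W_S\subset Y\times G$ be the closed subset on which $\overline h_{il}(y)=0$ for all $(i,l)\in S$. For fixed $y$, these are $r+1$ non-trivial linear equations in disjoint sets of coordinates. Hence (F1) gives
\[
\dim W_S\le r+\dim G-(r+1)<\dim G.
\]
By (F3), the image of $W_S$ in $G$ is a proper closed subset. The complement of these finitely many images is the required open set.
\end{proof}

\begin{lemma}
\label{lem-limit}
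Suppose that all $M_l$ lie in $\GL_d(\OK)$. For every $\kb$-point $x$ of $X(\Gamma)_k$, there is a point $y\in Y(\kb)$ such that
\[
x_{il}\,\overline h_{jl}(y)=0\qquad\text{for all $l$ and all $i<j$.}
\]
\end{lemma}

\begin{proof}
Let $\cZ\subset\PP(L)\times\PP(L)^{n+1}$ be the reduced closure of the graph of $f_\Gamma|_X$. The first projection maps $\cZ$ into the closure of $X$. The image of $\cZ$ under the second projection is closed by (F3) and contains $f_\Gamma(X)$, so it contains $X(\Gamma)$. Therefore $x$ lifts to a point $(y,x)\in\cZ(\kb)$, and $y\in Y(\kb)$. By \eqref{equ-map}, the equations
\[
x_{il}\,h_{jl}(y)=\pi^{w_j-w_i}\,x_{jl}\,h_{il}(y)\qquad(i<j)
\]
hold on the graph. They have coefficients in $\OK$, so they hold on $\cZ$. Since $w_j>w_i$, their right-hand sides vanish on the special fibre.
\end{proof}

\begin{example}
For $X=\PP(V)$, general position means that any $d$ of the forms $\overline h_{il}$ are linearly independent. If $k$ has at least $d(n+1)$ elements, we may take $h_{il}=\sum_{j=1}^d t_{il}^{\,j-1}y_j$, where the $t_{il}\in\OK$ have pairwise distinct reductions.
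\end{example}

\subsection{Proof of Theorem \ref{thm-main}}
Let $\ua$ be in general position both for $X$ and for $\PP(V)$. By Lemma \ref{lem-general}, this defines a general subset. Taking closures commutes with flat base change, so a finite unramified extension of $K$ leaves $Y(\kb)$ unchanged, and hence also the open condition on the reduction of $\ua$. This gives the existence statement.

\medskip\noindent
\textit{Step 1: $X(\Gamma)_k$ is covered by the $P_m$ with $|m|=r$.}
Let $x$ be a $\kb$-point of $X(\Gamma)_k$, and take $y$ as in Lemma \ref{lem-limit}. Define $m_l$ by requiring that $x_{d-m_l,l}$ is the first non-zero entry of $x_{\bullet l}$. Then $x\in P_m$. By the lemma, $\overline h_{jl}(y)=0$ for each of the $m_l$ indices $j>d-m_l$. So at least $|m|$ of the forms vanish at $y$, and general position gives $|m|\le r$. Thus $x\in P_{m'}$ for any $m'\ge m$ with $|m'|=r$.

\medskip\noindent
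\textit{Step 2: each $P_m$ with $|m|=r$ lies in $X(\Gamma)_k$.}
Put $s_l=d-m_l$. The points $x\in P_m(\kb)$ with $x_{s_l,l}\ne0$ for all $l$ are dense in $P_m$, so it suffices to treat such a point. Normalise it by $x_{s_l,l}=1$, and choose lifts $c_{jl}\in\Ob$ of $x_{jl}$ for $j>s_l$. By (F2), the $r$ linear equations
\begin{equation}
\label{equ-linear}
h_{jl}(y)=\pi^{w_j-w_{s_l}}\,c_{jl}\,h_{s_l,l}(y)\qquad(0\le l\le n,\ s_l<j\le d)
\end{equation}
have a solution $y\in X(\Kb)$. Write $y$ with coordinates in $\Ob$, one of which is a unit. By \eqref{equ-linear}, the $r$ forms $\overline h_{jl}$ with $j>s_l$ vanish at the reduction of $y$, which is a point of $Y(\kb)$. By general position, no further form vanishes there. In particular, each $h_{s_l,l}(y)$ is a unit of $\Ob$. By \eqref{equ-map}, the $l$-th factor of $f_\Gamma(y)$ has the homogeneous coordinates
\[
\pi^{w_{s_l}-w_i}\,\frac{h_{il}(y)}{h_{s_l,l}(y)},\qquad i=1,\dots,d.
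\]
This expression lies in $\pi\Ob$ for $i<s_l$, equals $1$ for $i=s_l$, and equals $c_{il}$ for $i>s_l$. Hence $f_\Gamma(y)$ reduces to $x$, and $x$ lies on $X(\Gamma)_k$. Together with Step 1, this proves (1).

\medskip\noindent
\textit{Step 3: lengths.}
By (1) for the variety $\PP(V)$, the irreducible components of $\cM(\Gamma)_k$ are the $P_{m'}$ with $|m'|=d-1$. The length of $P_{m'}$ is the number of non-zero entries of $m'$. Given $m$ with $|m|=r\ge1$, add $d-1-r$ to one of its non-zero entries. The resulting $m'$ satisfies $|m'|=d-1$ and has at most $r$ non-zero entries. Therefore $P_m\subset P_{m'}\subset\cM(\Gamma)_{k,\le r}$, and (2) follows from Step 1.
\qed

\begin{remark}
In the proof of (2), Step 2 serves only to identify the components of $\cM(\Gamma)_k$. In \cite[Theorem 4.3]{Hahn} this information is a hypothesis, so the theorem as stated there already follows from Steps 1 and 3.
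\end{remark}

\subsection{Proof of Theorem \ref{thm-conj}}
\label{sec-proofconj}
Let $\ua$ be in general position for $\PP(V)$, and write $J=I(\cM(\Gamma)_k)$ and $B=\bigcap_vI_v$. We have just seen that the components of $\cM(\Gamma)_k$ are the $P_m$ with $|m|=d-1$. Hence $J\subset B$. Moreover, such a $P_m$ maps birationally onto the $l$-th factor exactly when $m_l=d-1$, that is, when $v_l=0$. It remains to show that $k[x]/J$ and $k[x]/B$ have the same dimension in each multidegree $u$.

The image of \eqref{equ-subst} is a finitely generated $\OK$-submodule of $K[y]_{|u|}$ which spans it over $K$. It is therefore free of rank $\dim_K K[y]_{|u|}$. Reducing modulo $\pi$, we find
\[
\dim_k(k[x]/J)_u=\binom{|u|+d-1}{d-1}.
\]

Since $B$ is a monomial ideal, the monomials outside $B$ form a basis of $k[x]/B$. Write a monomial of multidegree $u$ as $\mu=\mu_0\cdots\mu_n$, with $\mu_l$ a monomial in $x_{\bullet l}$. Let $e_l\ge0$ be minimal such that $\mu_l$ involves only $x_{d-e_l,l},\dots,x_{dl}$. Then $\mu$ lies outside the ideal of $P_m$ if and only if $e\le m$. So $\mu\notin B$ if and only if $|e|\le d-1$.

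The number of choices of $\mu_l$ with a given $e_l\le d-1$ is the coefficient of $t^{e_l}$ in $(1-t)^{-u_l}$. For $u_l=0$ this holds because $\mu_l=1$ and $e_l=0$. For $u_l>0$ it holds because $\mu_l/x_{d-e_l,l}$ is an arbitrary monomial of degree $u_l-1$ in $e_l+1$ variables. Multiplying over $l$ and summing over $|e|\le d-1$, we see that $\dim_k(k[x]/B)_u$ is the coefficient of $t^{d-1}$ in $(1-t)^{-|u|-1}$. This coefficient is again $\binom{|u|+d-1}{d-1}$, so $J=B$.
\qed

\subsection{Models of curves}
We close with the case $r=1$. It extends \cite[Theorem 3.4]{HW} from plane curves to curves in any projective space, and it makes \cite[Corollary 4.5]{Hahn} unconditional.

\begin{corollary}
Let $X\subset\PP(V)$ be a projective curve. For general $\ua$, the special fibre $X(\Gamma)_k$ has exactly $n+1$ irreducible components $X_0,\dots,X_n$. With its reduced structure, $X_l$ is a line in the $l$-th primary component of $\cM(\Gamma)_k$. Any two of these lines meet precisely in the point $(0:\dots:0:1)^{n+1}$.
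\end{corollary}

\begin{proof}
Let $\varepsilon_0,\dots,\varepsilon_n$ be the unit vectors of $\Z^{n+1}$. By Theorem \ref{thm-main}, the components are the lines $P_{\varepsilon_l}$. The line $P_{\varepsilon_l}$ lies in $P_{(d-1)\varepsilon_l}$, which is the $l$-th primary component, and $P_{\varepsilon_l}\cap P_{\varepsilon_{l'}}=P_0$ for $l\neq l'$.
\end{proof}

Thus general Mustafin models of curves have star-like reduction, which is the condition on the model in the construction of syzygy bundles with strongly semistable reduction in \cite[Section 4.4]{Hahn}. That construction also imposes an admissibility condition on the polynomials defining the bundle, which we do not address here.

\end{document}
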